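\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newenvironment{proofof}[1]
  {\par\smallskip\noindent\textbf{Proof of #1.}\ }
  {\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\vv}{$\boldsymbol{(v)}$}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\spt}{spt}
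\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of Well Posedness for\\
  Hyperbolic Predators and Parabolic Preys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent We give a short, self-contained proof of the theorem of
  Colombo and Rossi on a nonlocal balance law for predators coupled
  with a diffusion equation for preys. It covers the whole statement,
  in every space dimension, and also yields uniqueness among bounded
  distributional solutions. The solution is found on an arbitrary time
  interval by one contraction on an order interval of $\Lp1$. The
  hyperbolic equation is controlled by a single stability estimate,
  which follows from an elementary inequality for functions of bounded
  variation.

  \medskip

  \noindent\textit{2020 Mathematics Subject Classification:} 35L65,
  35M30, 92D25
\end{abstract}

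\section{Introduction}
\label{sec:intro}

In~\cite{CR15}, Colombo and Rossi introduced the system
\begin{equation}
  \label{eq:model}
  \left\{
    \begin{array}{l}
      \partial_t u + \dv \left(u \, v(w)\right) = (\alpha\, w - \beta)\, u
      \\[2pt]
      \partial_t w - \mu\, \Delta w = (\gamma - \delta\, u)\, w
    \end{array}
  \right.
\end{equation}
for the densities $u(t,x)$ of predators and $w(t,x)$ of preys, with
$t \geq 0$ and $x \in \R^n$. The two species interact through
Lotka--Volterra terms with rates $\alpha,\beta,\gamma,\delta \geq 0$.
The preys spread with diffusivity $\mu>0$, while the predators are
carried by a velocity field $v(w)$ that depends on the whole function
$w(t)$. The motivating example is
\begin{displaymath}
  v(w) = \kappa\, \frac{\nabla (w*\eta)}{\sqrt{1+\abs{\nabla (w*\eta)}^2}} \,,
\end{displaymath}
in which predators climb the gradient of a local average of $w$.

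The main result of~\cite{CR15} states that~\eqref{eq:model} generates
a global semigroup which is locally Lipschitz continuous in $\Lp1$,
obeys explicit growth bounds and moves the predators with finite
speed. Our purpose is to prove this theorem by a much shorter and more
elementary argument.

\medskip

The original proof develops a linear theory for each of the two
equations. Its hyperbolic half rests on Kru\v zkov's entropy
solutions~\cite{Kruzkov} and on the total variation and stability
theorems of~\cite{CMR, Mercier}. An iteration then produces solutions
for short times and regular data. These are continued in time and
finally extended to all data by density.

The model was later extended to include controls and more general
sources~\cite{CR21}, and to bounded domains with Dirichlet~\cite{CR23}
or Neumann~\cite{CRS} conditions. An abstract theorem on the coupling
of well posed equations is in~\cite{CGT}. Together with~\cite{CR15},
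these are the works closest to ours. They contain estimates for linear
balance laws of the same kind as Proposition~\ref{prop:hyp} below,
whose interest lies only in its proof. Solving nonlocal balance laws
along characteristics, so that no entropy condition is needed, is also
an established method, see~\cite{CHM, KP, KPS}.

\medskip

Two observations shorten the argument. The first is that the unknown
of the fixed point problem can be taken to be the source
\begin{displaymath}
  f = (\lambda + \gamma - \delta\, u)\, w
\end{displaymath}
of the equation $\partial_t w - \mu\,\Delta w + \lambda\, w = f$. Once
$f$ is given, $w$ and then $u$ are given by explicit formulas. For a
large constant $\lambda$, the resulting map preserves an order
interval of $\Lp1$ and is a contraction there, however long the time
interval is. Positivity and the growth bounds are built into this
interval. Hence we need no theory of parabolic equations with a
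potential, no regularization of the data and no continuation argument.

The second is that two nearby maps with bounded compression carry a
$\BV$ function to two functions that are close in $\Lp1$
(Lemma~\ref{lem:comp}). Applied to two flows, this gives the stability
of $u$ with respect to the coefficients. That one estimate also bounds
the total variation, by comparing $u$ with its translates, and gives
continuity in time, by comparing $u$ with a solution at rest. The
function $u$ is never differentiated or approximated.

Each of these devices has a classical origin. The shift by $\lambda$
comes from the method of upper and lower solutions~\cite{Sattinger},
and the weighted norm in the contraction is
Bielecki's~\cite{Bielecki}. The use of translates to get regularity
from $\Lp1$ stability is standard for conservation laws,
see~\cite{Kruzkov}. Lemma~\ref{lem:comp} is a single scale version of
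the averaging argument behind pointwise Sobolev
inequalities~\cite{Hajlasz}, which were applied to flows
in~\cite{CDL}. For monotone maps of an interval, such an estimate
appears in~\cite[Lemma~A.3]{WangYu}.

\medskip

Section~\ref{sec:results} states the theorem and the auxiliary
results, and Section~\ref{sec:details} proves them. Only textbook
facts on the heat kernel, on ordinary differential equations and on
translations of $\BV$ functions are taken for granted. They are
recalled where they are used.

\section{Analytical Results}
\label{sec:results}

We write $\norm{\cdot}_p$ for the norm of $\Lp p(\R^n)$,
$\abs{\cdot}$ for the Euclidean norm and $Q_T = [0,T]\times\R^n$.
Matrices carry any norm such that
$\abs{A\,x} \leq \norm{A}\abs{x}$ and $\abs{\tr A} \leq \norm{A}$, for
instance $\norm{A} = \sum_{i,j}\abs{A_{ij}}$. Other norms are covered
by Remark~\ref{rem:norm}.

\begin{definition}
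  \label{def:sol}
  A \emph{solution} to~\eqref{eq:model} on $[0,T]$ is a pair
  $(u,w) \in \Ck0([0,T];\Lp1(\R^n;\R^2))$ which is bounded on $Q_T$
  and satisfies both equations in the sense of distributions on
  $\left]0,T\right[\times\R^n$. Here $v(w)$ denotes the map
  $(t,x) \mapsto v(w(t))(x)$.
\end{definition}

\noindent This is the notion used in~\cite{CR15}, where boundedness
enters through the requirement that $\gamma-\delta u$ and
$\alpha w-\beta$ be in $\Lp\infty$. The phase space and its norm are
\begin{displaymath}
  \X = (\Lp1\cap\Lp\infty\cap\BV)(\R^n) \times (\Lp1\cap\Lp\infty)(\R^n)\,,
  \qquad
  \norm{(u,w)}_{\X} = \norm{u}_1 + \norm{w}_1 \,.
\end{displaymath}
We call $\X^+$ the set of pairs in $\X$ with $u,w \geq 0$ and, for
$r>0$, we set
\begin{displaymath}
  \X_r = \left\{ (u,w)\in\X \colon
    \max\left\{\norm{u}_\infty,\, \tv(u),\, \norm{w}_1,\, \norm{w}_\infty\right\}
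    \leq r \right\}.
\end{displaymath}
The hypothesis on the velocity is that of~\cite{CR15}.
\begin{description}
\item[\vv] The operator $v$ maps $(\Lp1\cap\Lp\infty)(\R^n)$ into
  $(\Ck2\cap\mathbf{W}^{1,\infty})(\R^n;\R^n)$. There are a constant
  $K$ and an increasing, locally bounded $C\colon\R^+\to\R^+$ such
  that, for all $w,w_1,w_2$,
  \begin{align}
    \norm{v(w)}_\infty & \leq K \norm{w}_1 \,, \tag{v1}\label{v1} \\
    \norm{\nabla v(w)}_\infty & \leq K \norm{w}_\infty \,, \tag{v2}\label{v2} \\
    \norm{v(w_1)-v(w_2)}_\infty & \leq K \norm{w_1-w_2}_1 \,, \tag{v3}\label{v3} \\
    \norm{\nabla\left(\dv v(w)\right)}_1 & \leq C(\norm{w}_1) \norm{w}_1 \,,
    \tag{v4}\label{v4} \\
    \norm{\dv\left(v(w_1)-v(w_2)\right)}_1
    & \leq C(\norm{w_2}_\infty) \norm{w_1-w_2}_1 \,. \tag{v5}\label{v5}
  \end{align}
\end{description}

The following is~\cite[Theorem~2.2]{CR15}, with uniqueness added to
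point~2. When $\gamma=0$, the quotient $(e^{\gamma t}-1)/\gamma$
stands for $t$.

\begin{theorem}
  \label{thm:main}
  Let $\alpha,\beta,\gamma,\delta\geq0$, $\mu>0$ and let~\vv\ hold.
  There is a map $\mathcal{R}\colon\R^+\times\X^+\to\X^+$ for which
  the following statements are true. In them, $(u_o,w_o)\in\X^+$ is
  arbitrary and $(u,w)(t)=\mathcal{R}_t(u_o,w_o)$.
  \begin{enumerate}[leftmargin=*]
  \item \textbf{Semigroup:} $\mathcal{R}_0$ is the identity and
    $\mathcal{R}_{t_2}\circ\mathcal{R}_{t_1}=\mathcal{R}_{t_1+t_2}$
    for $t_1,t_2\geq0$.

  \item \textbf{Existence and uniqueness:} on every interval $[0,T]$,
    the pair $(u,w)$ is the only solution to~\eqref{eq:model} with
    initial datum $(u_o,w_o)$. In particular, it is continuous in time
    with values in $\Lp1$.

  \item \textbf{Lipschitz dependence:} for $t\geq0$ and $r>0$ there is
    $\mathcal{L}(t,r)>0$ such that, whenever
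    $(u_1,w_1),(u_2,w_2)\in\X^+\cap\X_r$,
    \begin{displaymath}
      \norm{\mathcal{R}_t(u_1,w_1)-\mathcal{R}_t(u_2,w_2)}_{\X}
      \leq \mathcal{L}(t,r) \norm{(u_1,w_1)-(u_2,w_2)}_{\X} .
    \end{displaymath}

  \item \textbf{Growth:} for $t\geq0$,
    \begin{align*}
      \norm{u(t)}_1 & \leq \norm{u_o}_1
      \exp\left(\alpha\,\frac{e^{\gamma t}-1}{\gamma}\norm{w_o}_\infty\right),
      & \norm{w(t)}_1 & \leq e^{\gamma t}\norm{w_o}_1 ,
      \\
      \norm{u(t)}_\infty & \leq \norm{u_o}_\infty
      \exp\left((\alpha+K)\,\frac{e^{\gamma t}-1}{\gamma}\norm{w_o}_\infty\right),
      & \norm{w(t)}_\infty & \leq e^{\gamma t}\norm{w_o}_\infty .
    \end{align*}

  \item \textbf{Finite speed:} if $\spt u_o\subseteq B(0,\rho_o)$,
    then $\spt u(t)\subseteq
    B\left(0,\rho_o+K\,t\,e^{\gamma t}\norm{w_o}_1\right)$ for
    $t\geq0$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  \label{rem:norm}
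  \upshape The matrix norm affects one constant in the statement. Both
  here and in~\cite{CR15}, the $K$ in the bound on
  $\norm{u(t)}_\infty$ comes from the inequality
  $\norm{\dv v(w)}_\infty\leq K\norm{w}_\infty$, which follows
  from~\eqref{v2} with our convention. If~\eqref{v2} is assumed in
  another norm, the proof is unchanged, provided that in this bound
  and in~\eqref{eq:lambda} $K$ denotes a constant for which that
  inequality holds. For the operator norm this constant is $nK$, and
  Section~\ref{subs:norm} shows that the factor $n$ cannot be lowered.
\end{remark}

We now fix $T>0$. The letter $M$ denotes a positive constant, which
may change from line to line. It depends only on
$n,\alpha,\beta,\gamma,\delta,\mu,K,C,T$ and on the bound $R$ or $r$
in force. In particular, it does not depend on $\norm{u_o}_1$.

The parabolic problem we need has constant coefficients:
\begin{equation}
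  \label{eq:P}
  \partial_t w - \mu\,\Delta w + \lambda\, w = f \,, \qquad w(0)=w_o \,.
\end{equation}
Let $S_t$ be the convolution with the heat kernel
$H(t,x)=(4\pi\mu t)^{-n/2}e^{-\abs{x}^2/(4\mu t)}$, and let $S_0$ be
the identity.

\begin{proposition}
  \label{prop:par}
  Let $\lambda\geq0$, $w_o\in(\Lp1\cap\Lp\infty)(\R^n)$ and
  $f\in(\Lp1\cap\Lp\infty)(Q_T)$. Then
  \begin{equation}
    \label{eq:duhamel}
    w(t) = e^{-\lambda t}\, S_t w_o
    + \int_0^t e^{-\lambda(t-s)}\, S_{t-s} f(s) \dd s
  \end{equation}
  is the only distributional solution to~\eqref{eq:P} in
  $\Ck0([0,T];\Lp1(\R^n))$. Moreover:
  \begin{enumerate}[leftmargin=*]
  \item \textbf{$\Lp{p}$ bounds:}
    $\norm{w(t)}_p\leq\norm{w_o}_p+\int_0^t\norm{f(s)}_p\dd s$ for
    $p=1,\infty$.
  \item \textbf{Smoothing:}
    $\int_0^T\tv(w(t))\dd t\leq
    \sqrt{2nT/\mu}\,\left(\norm{w_o}_1+\norm{f}_{\Lp1(Q_T)}\right)$.
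  \item \textbf{Comparison:} let $w_o\geq0$ and
    $\bar w(t)=e^{\gamma t}S_tw_o$. If
    $0\leq f\leq(\lambda+\gamma)\,\bar w$, then $0\leq w\leq\bar w$.
  \end{enumerate}
\end{proposition}

The hyperbolic problem is
\begin{equation}
  \label{eq:H}
  \partial_t u + \dv(c\,u) = b\,u \,, \qquad u(0)=u_o \,,
\end{equation}
where $b\in\Lp\infty(Q_T)$, $u_o\in(\Lp1\cap\Lp\infty)(\R^n)$ and
\begin{description}
\item[(c)] $c\in\Ck0(Q_T;\R^n)$ is of class $\Ck1$ in $x$, and both
  $c$ and $\nabla c$ are bounded.
\end{description}
We denote by $s\mapsto X(s;t,x)$ the solution to $\dot X=c(s,X)$ that
passes through $x$ at time $t$.

\begin{definition}
  \label{def:weak}
  A function $u\in\Lp\infty(Q_T)$ is a \emph{weak solution}
  to~\eqref{eq:H} if, for every
  $\varphi\in\Ck1_c(\left[0,T\right[\times\R^n)$,
  \begin{equation}
    \label{eq:weak}
    \int_{Q_T} u\left(\partial_t\varphi+c\cdot\nabla\varphi+b\,\varphi\right)
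    \dd x\dd t + \int_{\R^n} u_o\,\varphi(0,\cdot)\dd x = 0 \,.
  \end{equation}
\end{definition}

\noindent For a bounded $u\in\Ck0([0,T];\Lp1(\R^n))$, this is the same
as solving the equation in distributions with $u(0)=u_o$: mollify the
test function and cut it off near $t=0$.

\begin{lemma}
  \label{lem:char}
  Set $g=b-\dv c$. Problem~\eqref{eq:H} has exactly one weak solution,
  namely
  \begin{equation}
    \label{eq:char}
    u(t,x) = u_o\left(X(0;t,x)\right)
    \exp\int_0^t g\left(s,X(s;t,x)\right)\dd s \,.
  \end{equation}
  For every $t$, it satisfies
  $\norm{u(t)}_1\leq\norm{u_o}_1
  \exp\int_0^t\operatorname{ess\,sup}b(s)\dd s$.
\end{lemma}

To compare two functions of the form~\eqref{eq:char} we use the next
inequality.

\begin{lemma}
  \label{lem:comp}
  Let $\Phi_1,\Phi_2\colon\R^n\to\R^n$ be continuous, with
  $\abs{\Phi_1-\Phi_2}\leq\varepsilon$. Assume that
  $\int D\circ\Phi_i\leq\Lambda\int D$ for $i=1,2$ and all Borel
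  functions $D\geq0$. Then every $h\in\Lp1_{loc}(\R^n)$ with finite
  total variation satisfies
  \begin{displaymath}
    \norm{h\circ\Phi_1-h\circ\Phi_2}_1
    \leq 2^{n+1}\,\Lambda\,\varepsilon\,\tv(h) \,.
  \end{displaymath}
\end{lemma}

We say that a triple $(u_o,c,g)$ is \emph{$R$-admissible} if
$u_o\in\Lp1(\R^n)$, $c$ satisfies~\textbf{(c)}, $g$ is measurable and
\begin{displaymath}
  \abs{u_o},\ \abs{c},\ \norm{\nabla c},\ \abs{g} \leq R \,,
  \qquad \tv(u_o)\leq R \,,
  \qquad \int_0^T\tv(g(s))\dd s\leq R \,.
\end{displaymath}

\begin{proposition}
  \label{prop:hyp}
  Let $u,u_1,u_2$ be given by~\eqref{eq:char} for the $R$-admissible
  triples $(u_o,c,g)$, $(u_{o,1},c_1,g_1)$, $(u_{o,2},c_2,g_2)$, and
  let $t\in[0,T]$.
  \begin{enumerate}[leftmargin=*]
  \item \textbf{Stability:}
    \begin{displaymath}
      \norm{u_1(t)-u_2(t)}_1 \leq M\norm{u_{o,1}-u_{o,2}}_1
      + M\int_0^t\left(\norm{c_1(s)-c_2(s)}_\infty
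        +\norm{g_1(s)-g_2(s)}_1\right)\dd s \,.
    \end{displaymath}
  \item \textbf{$\Lp\infty$ and total variation bounds:}
    $\norm{u(t)}_\infty+\tv(u(t))\leq M$.
  \item \textbf{Continuity in time:} if $g+\beta\in\Lp1(Q_T)$, then
    $u\in\Ck0([0,T];\Lp1(\R^n))$.
  \end{enumerate}
\end{proposition}

The two problems combine into the triangular system
\begin{equation}
  \label{eq:tri}
  \left\{
    \begin{array}{l}
      \partial_t u + \dv \left(u \, v(w)\right) = (\alpha\, w - \beta)\, u
      \\[2pt]
      \partial_t w - \mu\, \Delta w + \lambda\, w = f \,,
    \end{array}
  \right.
\end{equation}
whose solutions are understood as in Definition~\ref{def:sol}. A
solution to~\eqref{eq:tri} solves~\eqref{eq:model} exactly when
$f=(\lambda+\gamma-\delta u)\,w$.

\begin{proposition}
  \label{prop:tri}
  Assume~\vv\ and fix $\lambda\geq0$. Let $(u_o,w_o)\in\X_R$, and let
  the norms of $f$ in $\Lp1(Q_T)$ and in $\Lp\infty(Q_T)$ be at most
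  $R$. Then~\eqref{eq:tri} has exactly one solution with initial datum
  $(u_o,w_o)$. It takes values in $\X_M$ and is given
  by~\eqref{eq:duhamel} and~\eqref{eq:char}, with $c=v(w)$ and
  $b=\alpha w-\beta$. If $(u_1,w_1)$ and $(u_2,w_2)$ are two such
  solutions, with sources $f_1$ and $f_2$, then
  $d(t)=\norm{(u_1,w_1)(t)-(u_2,w_2)(t)}_{\X}$ satisfies
  \begin{equation}
    \label{eq:key}
    d(t) \leq M\,d(0) + M\int_0^t\norm{f_1(s)-f_2(s)}_1\dd s \,.
  \end{equation}
\end{proposition}

\section{Technical Details}
\label{sec:details}

\subsection{Proofs Related to the Parabolic Equation}

The operators $S_t$ preserve order, do not increase the $\Lp1$ and
$\Lp\infty$ norms, and form a strongly continuous semigroup on $\Lp1$.
By the Cauchy--Schwarz inequality,
\begin{equation}
  \label{eq:heat}
  \norm{\nabla H(t)}_1 = \int_{\R^n}\frac{\abs{x}}{2\mu t}\,H(t,x)\dd x
  \leq \sqrt{\frac{n}{2\mu t}} \,.
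\end{equation}

\begin{proofof}{Proposition~\ref{prop:par}}
  The function~\eqref{eq:duhamel} is in $\Ck0([0,T];\Lp1(\R^n))$. For
  any $w$ in this space, the Fourier transform in $x$
  turns~\eqref{eq:P} into the equivalent family of linear ordinary
  differential equations
  $\partial_t\hat w+(\lambda+\mu\abs{\xi}^2)\,\hat w=\hat f$,
  $\hat w(0)=\hat w_o$. Their unique solution is the transform
  of~\eqref{eq:duhamel}.

  Point~1 is read off~\eqref{eq:duhamel}. For point~2, observe that
  \begin{displaymath}
    \tv(w(t)) \leq \norm{\nabla H(t)}_1\norm{w_o}_1
    + \int_0^t\norm{\nabla H(t-s)}_1\norm{f(s)}_1\dd s \,,
  \end{displaymath}
  then integrate in $t$ and use~\eqref{eq:heat}. For point~3, note
  that~\eqref{eq:duhamel} is increasing in $f$ and is nonnegative for
  $f=0$. It equals $\bar w$ for $f=(\lambda+\gamma)\,\bar w$, since
  $\bar w$ solves~\eqref{eq:P} with this source.
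\end{proofof}

\subsection{Proofs Related to the Hyperbolic Equation}

We recall two standard facts. First, under~\textbf{(c)} each
$X(s;t,\cdot)$ is a diffeomorphism of $\R^n$, the map
$(t,y)\mapsto X(t;0,y)$ is of class $\Ck1$, and Liouville's formula
holds, see e.g.~\cite[Chapter~2]{BP}:
\begin{equation}
  \label{eq:liouville}
  \det\nabla X(s;t,x) = \exp\int_t^s(\dv c)\left(\tau,X(\tau;t,x)\right)\dd\tau \,.
\end{equation}
In particular the flow preserves null sets. Thus, for every $t$,
formula~\eqref{eq:char} defines $u(t)$ almost everywhere,
independently of the Borel representatives chosen for $u_o$ and $g$.
Second, for $h\in\Lp1_{loc}(\R^n)$, see e.g.~\cite[Chapter~3]{AFP},
\begin{equation}
  \label{eq:transl}
  \frac1n\,\tv(h) \leq \sup_{z\neq0}\frac{\norm{h(\cdot+z)-h}_1}{\abs{z}}
  \leq \tv(h) \,.
\end{equation}

\begin{proofof}{Lemma~\ref{lem:char}}
  Let $\Theta(t,y)=\left(t,X(t;0,y)\right)$. This is a $\Ck1$
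  diffeomorphism of $Q_T$, with Jacobian
  $J(t,y)=\exp\int_0^t(\dv c)\circ\Theta\dd s$. The map
  $\varphi\mapsto\psi=\varphi\circ\Theta$ is a bijection of
  $\Ck1_c(\left[0,T\right[\times\R^n)$, and
  $\partial_t\psi=(\partial_t\varphi+c\cdot\nabla\varphi)\circ\Theta$.
  Hence, in terms of $m=(u\circ\Theta)\,J$, condition~\eqref{eq:weak}
  is equivalent to
  \begin{displaymath}
    \int_{Q_T} m\left(\partial_t\psi+(b\circ\Theta)\,\psi\right)\dd y\dd t
    + \int_{\R^n}u_o\,\psi(0,\cdot)\dd y = 0
    \qquad\text{for all }\psi \,.
  \end{displaymath}
  This says that, for a.e.~$y$, $m(\cdot,y)$ solves
  $\partial_tm=(b\circ\Theta)\,m$ with initial value $u_o(y)$, that
  is,
  \begin{displaymath}
    m(t,y) = u_o(y)\exp\int_0^t b\left(\Theta(s,y)\right)\dd s \,.
  \end{displaymath}
  Dividing by $J$ we obtain~\eqref{eq:char}. The bound follows from
  $\norm{u(t)}_1=\norm{m(t)}_1$.
\end{proofof}

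\begin{proofof}{Lemma~\ref{lem:comp}}
  We may assume that $\varepsilon>0$ and that $h$ is Borel. Let $D(p)$
  be the mean value of $\abs{h(p+z)-h(p)}$ over
  $z\in B(0,\varepsilon)$. By~\eqref{eq:transl},
  $\norm{D}_1\leq\varepsilon\tv(h)$. If $\abs{p-q}\leq\varepsilon$,
  the ball with center $(p+q)/2$ and radius $\varepsilon/2$ lies in
  both $B(p,\varepsilon)$ and $B(q,\varepsilon)$. Averaging
  $\abs{h(p)-h(q)}\leq\abs{h(y)-h(p)}+\abs{h(y)-h(q)}$ over $y$ in
  this ball gives
  \begin{displaymath}
    \abs{h(p)-h(q)} \leq 2^n\left(D(p)+D(q)\right).
  \end{displaymath}
  Take $p=\Phi_1(x)$, $q=\Phi_2(x)$ and integrate in $x$.
\end{proofof}

\begin{proofof}{Proposition~\ref{prop:hyp}}
  \textbf{1.} Let $X_i$ be the flow of $c_i$ and, for $s\in[0,t]$, set
  $\Phi_i^s=X_i(s;t,\cdot)$. By~\eqref{eq:liouville} and Gronwall's
  lemma, $\Phi_1^s$ and $\Phi_2^s$ satisfy the hypotheses of
  Lemma~\ref{lem:comp} with
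  \begin{displaymath}
    \Lambda=e^{RT} \,,\qquad
    \varepsilon=e^{RT}\int_0^t\norm{c_1(\tau)-c_2(\tau)}_\infty\dd\tau \,.
  \end{displaymath}
  Adding and subtracting $h_1\circ\Phi_2^s$, we get for any $h_1,h_2$
  \begin{equation}
    \label{eq:two}
    \norm{h_1\circ\Phi_1^s-h_2\circ\Phi_2^s}_1
    \leq \Lambda\left(2^{n+1}\varepsilon\tv(h_1)+\norm{h_1-h_2}_1\right).
  \end{equation}
  The exponents in~\eqref{eq:char} are at most $RT$ and
  $\abs{u_{o,i}}\leq R$. Therefore, pointwise,
  \begin{displaymath}
    \abs{u_1(t)-u_2(t)}
    \leq \Lambda\abs{u_{o,1}\circ\Phi_1^0-u_{o,2}\circ\Phi_2^0}
    + \Lambda R\int_0^t\abs{g_1(s)\circ\Phi_1^s-g_2(s)\circ\Phi_2^s}\dd s \,.
  \end{displaymath}
  Integrating in $x$ and applying~\eqref{eq:two} to each term yields
  the claimed estimate:
  \begin{displaymath}
    \norm{u_1(t)-u_2(t)}_1 \leq \Lambda^2\left(\norm{u_{o,1}-u_{o,2}}_1
      + R\int_0^t\norm{g_1(s)-g_2(s)}_1\dd s
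      + 2^{n+1}(R+R^2)\,\varepsilon\right).
  \end{displaymath}

  \noindent\textbf{2.} Clearly $\abs{u}\leq R\,e^{RT}$. Translating
  $(u_o,c,g)$ in space by $z$ gives another $R$-admissible triple, for
  which~\eqref{eq:char} produces $u(t,\cdot+z)$. By point~1
  and~\eqref{eq:transl},
  \begin{displaymath}
    \norm{u(t,\cdot+z)-u(t)}_1 \leq M\abs{z}\left(\tv(u_o)
      +\int_0^t\left(\norm{\nabla c(s)}_\infty+\tv(g(s))\right)\dd s\right)
    \leq M\abs{z} \,.
  \end{displaymath}
  Hence $\tv(u(t))\leq M$, again by~\eqref{eq:transl}.

  \smallskip

  \noindent\textbf{3.} Let $0\leq\tau\leq t$. By the composition rule
  for flows, $u(t)$ is also given by~\eqref{eq:char} with initial time
  $\tau$ and triple $(u(\tau),c,g)$. The triple $(u(\tau),0,-\beta)$
  gives instead $e^{-\beta(t-\tau)}u(\tau)$. By point~2, both triples
  are $M$-admissible on $[\tau,T]$, so that point~1 yields
  \begin{displaymath}
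    \norm{u(t)-e^{-\beta(t-\tau)}u(\tau)}_1
    \leq M\int_\tau^t\left(R+\norm{g(s)+\beta}_1\right)\dd s \,.
  \end{displaymath}
  Since $\norm{u(\tau)}_1$ is bounded by Lemma~\ref{lem:char},
  $\norm{u(t)-u(\tau)}_1\to0$ as $t-\tau\to0$.
\end{proofof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proofof}{Proposition~\ref{prop:tri}}
  Proposition~\ref{prop:par} determines $w$ and bounds
  $\norm{w(t)}_1$, $\norm{w(t)}_\infty$ and $\int_0^T\tv(w(t))\dd t$
  by $M$. Set $c=v(w)$ and $g=\alpha w-\beta-\dv v(w)$. The field $c$
  is continuous by~\eqref{v3}. The functions $c$, $\nabla c$ and $g$
  are bounded by $M$, by~\eqref{v1} and~\eqref{v2}. Moreover,
  $\tv(g(t))\leq\alpha\tv(w(t))+M$ by~\eqref{v4}. Thus $(u_o,c,g)$ is
  $M$-admissible. Since $v(0)=0$ by~\eqref{v1}, inequality~\eqref{v5}
  with $w_2=0$ shows that $g+\beta\in\Lp1(Q_T)$. Existence, uniqueness
  and the bounds on $u$ now follow from Lemma~\ref{lem:char} and
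  points~2 and~3 of Proposition~\ref{prop:hyp}.

  For two solutions, point~1 of Proposition~\ref{prop:par} applied to
  $w_1-w_2$ gives
  \begin{displaymath}
    \norm{w_1(t)-w_2(t)}_1 \leq d(0)+\int_0^t\norm{f_1(s)-f_2(s)}_1\dd s \,.
  \end{displaymath}
  By~\eqref{v3}, \eqref{v5} and point~1 of Proposition~\ref{prop:hyp},
  \begin{displaymath}
    \norm{u_1(t)-u_2(t)}_1 \leq M\,d(0)+M\int_0^t\norm{w_1(s)-w_2(s)}_1\dd s \,.
  \end{displaymath}
  These two inequalities imply~\eqref{eq:key}.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:main}}
  Fix $T,r>0$ and $(u_o,w_o)\in\X^+\cap\X_r$. With
  $\bar w(t)=e^{\gamma t}S_tw_o$, define
  \begin{equation}
    \label{eq:lambda}
    \lambda=\delta\,r\exp\left((\alpha+K)\,r\,T\,e^{\gamma T}\right),
    \qquad
    \mathcal{F}=\left\{f\in\Lp1(Q_T)\colon
      0\leq f\leq(\lambda+\gamma)\,\bar w\right\}.
  \end{equation}
  The set $\mathcal{F}$ is nonempty and closed in $\Lp1(Q_T)$, and its
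  elements are bounded by $M$ in $\Lp1(Q_T)$ and in $\Lp\infty(Q_T)$.
  For $f\in\mathcal{F}$, let $(u,w)$ be the solution to~\eqref{eq:tri}
  with datum $(u_o,w_o)$, and set
  \begin{displaymath}
    \Gamma f=(\lambda+\gamma-\delta\,u)\,w \,.
  \end{displaymath}

  \noindent\textbf{Claim 1:} For every $f\in\mathcal{F}$, the pair
  $(u,w)$ takes values in $\X^+$ and satisfies points~4 and~5 of the
  theorem on $[0,T]$. Moreover, $\Gamma f\in\mathcal{F}$.

  \smallskip

  \noindent\textbf{Proof of Claim 1.} Point~3 of
  Proposition~\ref{prop:par} gives $0\leq w\leq\bar w$, which implies
  both bounds on $w$. Consequently, by~\eqref{v1} and~\eqref{v2},
  \begin{displaymath}
    b(s)\leq\alpha\,e^{\gamma s}\norm{w_o}_\infty \,,\qquad
    g(s)\leq(\alpha+K)\,e^{\gamma s}\norm{w_o}_\infty \,,\qquad
    \abs{c(s)}\leq K\,e^{\gamma s}\norm{w_o}_1 \,.
  \end{displaymath}
  By Lemma~\ref{lem:char}, $u\geq0$ and the first two inequalities
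  give the $\Lp1$ and $\Lp\infty$ bounds on $u$. The third gives
  point~5, because $\spt u(t)\subseteq X(t;0,\spt u_o)$. Finally, the
  $\Lp\infty$ bound and the choice of $\lambda$ ensure that
  $0\leq\delta u\leq\lambda$. Hence
  $0\leq\Gamma f\leq(\lambda+\gamma)\,\bar w$.

  \medskip

  \noindent\textbf{Claim 2:} The map $\Gamma$ has a fixed point in
  $\mathcal{F}$.

  \smallskip

  \noindent\textbf{Proof of Claim 2.} Let $f_1,f_2\in\mathcal{F}$. The
  corresponding solutions are bounded by $M$, and
  $(u,w)\mapsto(\lambda+\gamma-\delta u)\,w$ is Lipschitz on bounded
  subsets of $\R^2$. By~\eqref{eq:key} with $d(0)=0$,
  \begin{displaymath}
    \norm{\Gamma f_1(t)-\Gamma f_2(t)}_1
    \leq M\int_0^t\norm{f_1(s)-f_2(s)}_1\dd s \,.
  \end{displaymath}
  With this value of $M$, equip $\Lp1(Q_T)$ with the equivalent norm
  $\norm{f}_*=\int_0^Te^{-2Mt}\norm{f(t)}_1\dd t$. Fubini's theorem
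  gives $\norm{\Gamma f_1-\Gamma f_2}_*\leq\frac12\norm{f_1-f_2}_*$,
  and Banach's fixed point theorem applies.

  \medskip

  \noindent\textbf{Claim 3:} Let $(u_1,w_1)$ and $(u_2,w_2)$ be any
  solutions to~\eqref{eq:model} on $[0,T]$ with data in $\X_R$. Assume
  that $\norm{u_i(t)}_\infty$, $\norm{w_i(t)}_\infty$ and
  $\norm{w_i(t)}_1$ never exceed $R$. Then $d(t)\leq M\,d(0)$ on
  $[0,T]$, with $d$ as in Proposition~\ref{prop:tri}.

  \smallskip

  \noindent\textbf{Proof of Claim 3.} Each pair
  solves~\eqref{eq:tri} with $\lambda=0$ and
  $f_i=(\gamma-\delta u_i)\,w_i$. These sources are bounded by $M$ in
  $\Lp1(Q_T)$ and in $\Lp\infty(Q_T)$, and
  $\norm{f_1(s)-f_2(s)}_1\leq M\,d(s)$. Apply~\eqref{eq:key} and
  Gronwall's lemma.

  \medskip

  The fixed point of Claim~2 provides a solution to~\eqref{eq:model}
  on $[0,T]$. It is unique, since any two solutions with the same
  datum satisfy the hypotheses of Claim~3 for some $R$. As $T$ and $r$
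  are arbitrary, each datum in $\X^+$ has a unique global solution,
  and we call $\mathcal{R}_t(u_o,w_o)$ its value at time $t$. This
  proves point~2. By Claim~1, $\mathcal{R}_t$ maps $\X^+$ into itself
  and points~4 and~5 hold. The system is autonomous, so that
  $t\mapsto\mathcal{R}_{t_1+t}(u_o,w_o)$ is a solution with datum
  $\mathcal{R}_{t_1}(u_o,w_o)\in\X^+$. Uniqueness then gives point~1.
  Finally, for data in $\X^+\cap\X_r$, point~4 allows us to apply
  Claim~3 with a bound $R$ that depends on the data only through $r$.
  This proves point~3.
\end{proofof}

\subsection{The Example for Remark~\ref{rem:norm}}
\label{subs:norm}

This example plays no role in the proof above. Let
$\alpha=\beta=\gamma=\delta=0$ and let $\chi$ be the indicator
function of the unit cube centered at the origin. Choose a smooth
$\theta$, compactly supported in $\left[0,1\right[$, with
$\theta(\rho)=\rho$ near $0$ and $\abs{\theta'}\leq1$. Set
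\begin{displaymath}
  V(x)=-\theta(\abs{x})\,\frac{x}{\abs{x}} \,,\qquad
  v(w)=V\int_{\R^n}\chi\,w\dd x \,.
\end{displaymath}
The matrix $\nabla V$ is symmetric, with eigenvalues among
$-\theta'(\abs{x})$ and $-\theta(\abs{x})/\abs{x}$. Hence~\vv\ holds
in the operator norm with $K=1$. Take $u_o=w_o=\chi$. Then
$w(t)=S_t\chi$, and $a(t)=\int\chi\,w(t)\dd x\to1$ as $t\to0$. Near
the origin $V(x)=-x$, so that~\eqref{eq:char} gives there
\begin{displaymath}
  u(t,x)=\exp\left(n\int_0^ta(s)\dd s\right)=1+n\,t+o(t) \,.
\end{displaymath}
Thus $\norm{u(t)}_\infty\leq e^{K't}$ fails for small $t>0$ whenever
$K'<n$.

\end{document}
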